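\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Is}{I^\#}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\SHI}{\mathit{SHI}}
\newcommand{\pt}{\mathrm{pt}}

\title{Splicing and the mod 4 grading on framed instanton homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin and Sivek gave a lower bound on the framed instanton homology of a splice of two nontrivial knots in homology sphere instanton $L$-spaces. We give a short proof of their bound, which uses the $\Z/4$-grading in place of the invariant $\nu^\sharp$ and needs no division into cases. The proof also bounds each of the four graded pieces separately.
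\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Instanton Floer homology is one of the few general tools for producing $SU(2)$-representations of $3$-manifold groups. Kronheimer and Mrowka's proof of Property P \cite{km-p} finds such representations for $+1$-surgeries on nontrivial knots in $S^3$, and Problem 3.105(A) of Kirby's list \cite{kirby} asks for a nontrivial one on every homology sphere other than $S^3$. Lidman, Pinz\'on-Caicedo, and Zentner \cite{lpcz} settled the toroidal case, which implies Zentner's theorem \cite{zentner} that the answer is yes for $SL(2,\C)$. Baldwin and Sivek \cite{bs-splice} then derived both results from a single inequality. The purpose of this article is to give a simpler proof of that inequality.

A homology sphere $Y$ is an \emph{instanton $L$-space} if its framed instanton homology $\Is(Y)$ \cite{km-yaft,scaduto} is one-dimensional over $\Q$. For a knot $\alpha$ of genus $g(\alpha)$ in a homology sphere $A$, we write
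\[ k_\alpha=\dim\KHI(A,\alpha,g(\alpha)) \]
for the dimension of its instanton knot homology \cite{km-excision} in the top Alexander grading.

\begin{theorem}[{\cite[Theorem 1.1]{bs-splice}}]\label{thm:main}
Suppose that $\alpha\subset A$ and $\beta\subset B$ are nontrivial knots in homology sphere instanton $L$-spaces. Let $C$ be obtained by gluing their exteriors so that the meridian of each is matched with the Seifert longitude of the other. Then
\[ \dim\Is(C)\geq 1+4k_\alpha k_\beta\geq 5, \]
so $C$ is not an instanton $L$-space.
\end{theorem}

The group $\Is(C)$ is graded by $\Z/4$, and we will obtain Theorem \ref{thm:main} from the following refinement.

\begin{theorem}\label{thm:graded}
Under the same hypotheses, $\dim \Is_j(C)\geq k_\alpha k_\beta\geq 1$ for every $j\in\Z/4$.
\end{theorem}

In Heegaard Floer homology, results like Theorem \ref{thm:main} are due to Hedden and Levine \cite{hl}, Eftekhary \cite{eftekhary}, and Hanselman, Rasmussen, and Watson \cite{hrw}. In the instanton setting, the only earlier proof we know is the one in \cite{bs-splice}, and we keep its starting point. The splice $C$ is $+1$-surgery on a connected sum of two knots. The $0$-surgery $S$ on this sum has a subspace $E$ of dimension $4k_\alpha k_\beta$ in its framed instanton homology, and the task is to see that $E$ contributes to $\Is(C)$. For this one factors the $0$-surgery maps of the two summands through $S$. That factorization (Lemma \ref{lem:factor}) and the idea of computing $E$ by excision (\S\ref{sec:extremal}) both come from \cite{bs-splice}; we give proofs of what we use.

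The difficulty is that the $0$-surgery maps of the summands have kernels. Baldwin and Sivek control these by the invariant $\nu^\sharp$ of \cite{bs-conc} and a theorem on $0$-surgeries \cite[Theorem 6.1]{bs-conc2}, from a paper built on the decomposition of cobordism maps in \cite{bs-lspace}. They then separate two cases according to the signs of $\nu^\sharp(\alpha)$ and $\nu^\sharp(\beta)$. The harder case needs a second longitudinal splice, three more commutative diagrams, and a vanishing theorem for spheres of square zero.

Our argument uses none of this. Each $0$-surgery carries two $SO(3)$-bundles, and we use both at once. The two resulting maps have kernels in different gradings, namely $0$ and $2$. It follows directly that $E$ injects into $\Is(C)$ in three of the four gradings, and reversing the orientation of $C$ gives the bound in the fourth. Moreover, only the nontrivial bundle on $S$ is needed, which removes the comparison of the two bundles from the computation of $E$.

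The mod $4$ degrees in the surgery triangle go back to Scaduto \cite{scaduto} and were used to compute surgeries in \cite{lpcs}. The same grading underlies the conjugation symmetry of \cite{bs-conc2}. Because we rely on it, our proof is specific to instanton homology, whereas the one in \cite{bs-splice} also applies to other Floer theories. The deduction of the results of \cite{lpcz,zentner} from Theorem \ref{thm:main} is unchanged; see \cite[\S3]{bs-splice}.

Section \ref{sec:background} collects the standard facts that we use. Theorems \ref{thm:main} and \ref{thm:graded} are proved in \S\ref{sec:proofs}, apart from the excision computation, Theorem \ref{thm:extremal}, which is carried out in \S\ref{sec:extremal}.

\section{Background}\label{sec:background}

We use coefficients in $\C$, which gives the same dimensions as $\Q$. All eigenspaces are generalized eigenspaces. See \cite[\S7]{km-excision}, \cite[\S7]{scaduto}, and \cite[\S2]{bs-lspace} for the material below.

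Let $\lambda$ be a multicurve in a closed, connected, oriented $3$-manifold $Y$ which has odd intersection with some closed oriented surface. The instanton homology $I_*(Y)_\lambda$ of the $SO(3)$-bundle with $w_2$ dual to $\lambda$ has commuting operators $\mu(\pt)$, of degree $-4$, and $\mu(h)$, of degree $-2$, the latter linear in $h\in H_2(Y)$. A cobordism map intertwines the operators of classes that are homologous in the cobordism. If $R\subset Y$ is a closed connected oriented surface of genus $g\geq1$, then on the $2$-eigenspace of $\mu(\pt)$,
\begin{equation}\label{eq:spectrum}
\text{the eigenvalues of $\mu(R)$ lie in }\{2-2g,\,4-2g,\,\dots,\,2g-2\}
\end{equation}
\cite[Corollary 7.2 and Proposition 7.5]{km-excision}. The simultaneous $(2g-2,2)$-eigenspace of $\mu(R)$ and $\mu(\pt)$ is denoted by $I_*(Y|R)_\lambda$.

For an arbitrary multicurve $\lambda$, the framed instanton homology $\Is(Y,\lambda)$ is the $2$-eigenspace of $\mu(\pt)$ on $I_*(Y\#T^3)_{\lambda\cup\lambda_T}$, where $\lambda_T$ is a circle factor of $T^3$. Its $(2g-2)$-eigenspace for $\mu(R)$ is written $\Is(Y,\lambda|R)$. Up to isomorphism these groups depend on $\lambda$ only through its mod $2$ homology class, and we omit $\lambda$ when this class is zero. The group $\Is(Y,\lambda)$ has a relative $\Z/4$-grading, which is absolute for $\Is(Y)$. We need the following facts from \cite{scaduto}.

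\begin{enumerate}
\item[(F1)] If $Y$ is a homology sphere, then $\chi(\Is(Y))=1$ and $\Is_j(-Y)\cong\Is_{-j}(Y)^*$ \cite[Corollary 1.4 and \S7]{scaduto}.

\item[(F2)] If $Y$ is a homology sphere instanton $L$-space, then $\Is(Y)$ lies in grading $0$. Also, $\Is(T^3,\lambda_T)\cong H_*(S^3)$ has one generator of each parity. Both are special cases of \cite[Theorem 1.3]{scaduto}.

\item[(F3)] There is a graded isomorphism $\Is(Y\#Y',\lambda\cup\lambda')\cong\Is(Y,\lambda)\otimes\Is(Y',\lambda')$, under which a split cobordism induces the tensor product of the maps induced by its two parts \cite[\S7]{scaduto}.

\item[(F4)] Cobordism maps are homogeneous. Their degrees are given by an index, so are defined and additive under composition even when the maps vanish. A cobordism $X$ between homology spheres, with a bundle whose $w_2$ lifts to $w\in H^2(X;\Z)$, has degree $-\frac32(\chi(X)+\sigma(X))+2w^2 \pmod 4$ \cite[\S7.3]{scaduto}.
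\end{enumerate}

Now let $K$ be a knot in a homology sphere $Y$, with meridian $m$. Let $W(K)\colon Y\to Y_0(K)$ be the trace of $0$-surgery. Its second homology is generated by a capped-off Seifert surface $\hat\Sigma\subset Y_0(K)$, so an $SO(3)$-bundle on $W(K)$ is determined by $\epsilon=w_2(\hat\Sigma)\in\{0,1\}$. For each $\epsilon$, Floer's exact triangle \cite{floer}, \cite[\S7.5]{scaduto} reads
\begin{equation}\label{eq:triangle}
\cdots\to\Is(Y)\xrightarrow{F_\epsilon}\Is(Y_0(K),\epsilon m)\xrightarrow{G_\epsilon}\Is(Y_1(K))\xrightarrow{H_\epsilon}\Is(Y)\to\cdots.
\end{equation}
All three maps are induced by $2$-handle cobordisms, and $F_\epsilon$ is induced by $W(K)$ with the bundle labeled by $\epsilon$. In the union of two consecutive cobordisms, the cocore of the first handle and the core of the second form a sphere of square $-1$, on which the bundle is nontrivial \cite[\S3.4]{scaduto}. We fix an absolute grading on $\Is(Y_0(K),\epsilon m)$ by declaring that $F_\epsilon$ has degree $0$.

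\begin{proposition}\label{prop:degrees}
In \eqref{eq:triangle}, $\deg G_\epsilon=1+2\epsilon$ and $\deg H_\epsilon=2+2\epsilon$ modulo $4$.
\end{proposition}

\begin{proof}
The cobordism for $G_\epsilon\circ F_\epsilon$ has handles along $K$ and a meridian, with framings $0$ and $-1$. Thus $\chi=2$, $\sigma=0$, and $[\hat\Sigma]$ is characteristic, so that $w^2\equiv w(\hat\Sigma)\equiv\epsilon\pmod 2$. By (F4) the degree is $-3+2\epsilon$.

The cobordism for $H_\epsilon$ has $\chi=1$, and its second homology is generated by a class $h$ of square $-1$. In its union with $W(K)$, the sphere of square $-1$ represents $\pm h\pm[\hat\Sigma]$. Hence $w(h)\equiv1+\epsilon\pmod 2$, and (F4) gives degree $2(1+\epsilon)$.
\end{proof}

Finally, let $\alpha\subset A$ be a nontrivial knot in a homology sphere. Let $N_\alpha$ be the sutured manifold obtained by cutting its exterior along a minimal genus Seifert surface. Then
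\begin{equation}\label{eq:top}
\KHI(A,\alpha,g(\alpha))\cong\SHI(N_\alpha),
\end{equation}
where $\SHI$ is sutured instanton homology \cite[\S7.6]{km-excision}. The dimension $k_\alpha$ of this group does not depend on the orientation of $A$ or of $\alpha$.

\section{The proofs}\label{sec:proofs}

Let $M_\alpha$ and $M_\beta$ be the exteriors of $\alpha$ and $\beta$. Let $\Sigma_\alpha\subset M_\alpha$ and $\Sigma_\beta\subset M_\beta$ be minimal genus Seifert surfaces, of genera $g_\alpha,g_\beta\geq1$, and put $g=g_\alpha+g_\beta$. The following version of \cite[Theorem 3.1]{bs-splice} is proved in \S\ref{sec:extremal}.

\begin{theorem}\label{thm:extremal}
Let $S$ be an oriented manifold obtained by gluing $M_\alpha$ to $M_\beta$ so that $\partial\Sigma_\alpha$ is matched with $\partial\Sigma_\beta$. Let $\Sigma=\Sigma_\alpha\cup\Sigma_\beta$, and let $m$ generate $H_1(S)\cong\Z$. Then the even and odd parts of $\Is(S,m|\Sigma)$ each have dimension $k_\alpha k_\beta$, and $k_\alpha k_\beta\geq1$.
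\end{theorem}

The $L$-space hypothesis is used only in the next lemma.

\begin{lemma}\label{lem:kernels}
Let $K$ be a knot in a homology sphere $Y$ such that $Y_1(K)$ is an instanton $L$-space. Then $F_0$ is injective on $\Is_i(Y)$ for $i\neq2$, and $F_1$ is injective on $\Is_i(Y)$ for $i\neq0$.
\end{lemma}

\begin{proof}
The kernel of $F_\epsilon$ is the image of $H_\epsilon$. It lies in grading $2+2\epsilon$, by (F2) and Proposition \ref{prop:degrees}.
\end{proof}

We next recall how to write $C$ as a surgery; compare \cite[\S1.1.7]{saveliev}. Orient $A$ and $B$ compatibly with $C$, and let $(m_\alpha,\ell_\alpha)$ and $(m_\beta,\ell_\beta)$ be the standard meridian-longitude pairs. The gluing map reverses orientation, so after reversing $\beta$ if necessary it is given by
\begin{equation}\label{eq:gluing}
m_\alpha=-\ell_\beta,\qquad \ell_\alpha=-m_\beta.
\end{equation}
Let $K_\alpha$ be the core of the surgery torus in $Y_\alpha=A_{-1}(\alpha)$. It has exterior $M_\alpha$, meridian $m'_\alpha=m_\alpha-\ell_\alpha$, and longitude $\ell_\alpha$. Its $+1$-surgery is therefore $A$, and its $0$-surgery is $A_0=A_0(\alpha)$. Define $K_\beta\subset Y_\beta$ and $B_0$ in the same way, and set
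\[ K=K_\alpha\#K_\beta\ \subset\ Y=Y_\alpha\#Y_\beta. \]
The exterior of $K$ is the union of $M_\alpha$ and $M_\beta$ along meridional annuli, and an integer surgery joins the two remaining annuli. Thus $Y_n(K)$ is $M_\alpha\cup M_\beta$, glued by
\[ m'_\alpha=m'_\beta,\qquad \ell_\alpha+\ell_\beta+nm'_\alpha=0. \]
For $n=1$ this is \eqref{eq:gluing}, so $Y_1(K)\cong C$. For $n=0$ we get a manifold $S=Y_0(K)$ as in Theorem \ref{thm:extremal}, in which $\Sigma$ is a capped-off Seifert surface for $K$.

From now on, $F_1$ and $G_1$ are the maps of \eqref{eq:triangle} for this knot $K$:
\begin{equation}\label{eq:main-triangle}
\Is_j(Y)\xrightarrow{F_1}\Is_j(S,m)\xrightarrow{G_1}\Is_{j-1}(C).
\end{equation}
We write $F^\alpha_\epsilon$ and $F^\beta_\epsilon$ for the $0$-surgery maps of $K_\alpha$ and $K_\beta$, both of which satisfy Lemma \ref{lem:kernels}. We identify $\Is(Y)$ with $\Is(Y_\alpha)\otimes\Is(Y_\beta)$ using (F3).

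Let $E\subset\Is(S,m)$ be the sum of the eigenspaces of $\mu(\Sigma)$ for the two eigenvalues $\pm(2g-2)$, which are nonzero since $g\geq2$. This is an eigenspace of the degree $0$ operator $\mu(\Sigma)^2$, so it splits into graded pieces $E_j$. We claim that
\begin{equation}\label{eq:Ej}
\dim E_j=k_\alpha k_\beta\quad\text{for all }j\in\Z/4.
\end{equation}
Indeed, the involution equal to $+1$ in gradings $0,1$ and to $-1$ in gradings $2,3$ anticommutes with $\mu(\Sigma)$. It therefore exchanges the two eigenspaces, preserving parity, and Theorem \ref{thm:extremal} gives $\dim E_j+\dim E_{j+2}=2k_\alpha k_\beta$. Since $\mu(\Sigma)$ maps $E_j$ isomorphically to $E_{j+2}$, the claim follows.

\begin{lemma}\label{lem:factor}
If $x\in\Is(Y)$ and $F_1(x)\in E$, then
\[ (F^\alpha_0\otimes F^\beta_1)(x)=0\quad\text{and}\quad(F^\alpha_1\otimes F^\beta_0)(x)=0. \]
\end{lemma}

\begin{proof}
Fix $\epsilon\in\{0,1\}$. Let $X\colon Y\to A_0\#B_0$ be the cobordism given by $0$-framed handles along $K_\alpha$ and $K_\beta$, and let $\hat\Sigma_\alpha,\hat\Sigma_\beta\subset A_0\#B_0$ be the capped-off Seifert surfaces. By (F3), the map $F^\alpha_\epsilon\otimes F^\beta_{1-\epsilon}$ is induced by $X$, with a bundle for which $w_2(\hat\Sigma_\alpha)=\epsilon$ and $w_2(\hat\Sigma_\beta)=1-\epsilon$.

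Sliding one handle over the other turns it into a $0$-framed handle along $K$. Hence
\[ X=W(K)\cup_S X',\qquad [\Sigma]=[\hat\Sigma_\alpha]+[\hat\Sigma_\beta]\in H_2(X), \]
where $X'$ consists of the remaining handle. The relation also holds in $H_2(X')$, because $H_3(X,X')=H_3(W(K),S)=0$.

For either value of $\epsilon$ we have $w_2(\Sigma)=1$, so the bundle restricts on $W(K)$ to the one defining $F_1$. The composition law now gives
\[ F^\alpha_\epsilon\otimes F^\beta_{1-\epsilon}=\pm D\circ F_1, \]
where $D$ is induced by $X'$ with the restricted bundle. This map satisfies
\[ D\circ\mu(\Sigma)=\big(\mu(\hat\Sigma_\alpha)+\mu(\hat\Sigma_\beta)\big)\circ D. \]
The two operators on the right commute. By \eqref{eq:spectrum}, the eigenvalues of their sum have absolute value at most $(2g_\alpha-2)+(2g_\beta-2)=2g-4$. Thus $D$ vanishes on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
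We show that $G_1$ is injective on $E_j$ for $j\neq0$. By exactness of \eqref{eq:main-triangle}, an element of $E_j\cap\ker G_1$ has the form $F_1(x)$ with
\[ x\in\Is_j(Y)=\bigoplus_{i+i'=j}\Is_i(Y_\alpha)\otimes\Is_{i'}(Y_\beta). \]
The two maps in Lemma \ref{lem:factor} annihilate $x$. They preserve the bigrading $(i,i')$, so they annihilate each component of $x$. On the other hand, Lemma \ref{lem:kernels} says that in bigrading $(i,i')$,
\begin{align*}
F^\alpha_0\otimes F^\beta_1&\text{ is injective unless }i=2\text{ or }i'=0,\\
F^\alpha_1\otimes F^\beta_0&\text{ is injective unless }i=0\text{ or }i'=2.
\end{align*}
Both exceptions occur only if $(i,i')$ is $(0,0)$ or $(2,2)$, and then $j=0$ in $\Z/4$. So $x=0$ when $j\neq0$, as required.

Together with \eqref{eq:Ej}, this proves that
\[ \dim\Is_i(C)\geq k_\alpha k_\beta\quad\text{for }i=0,1,2. \]
The manifold $-C$ is a splice of $\alpha\subset-A$ and $\beta\subset-B$, which satisfy the same hypotheses and have the same $k_\alpha$ and $k_\beta$. Applying the case $i=1$ to $-C$ and using (F1), we get
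\[ \dim\Is_3(C)=\dim\Is_1(-C)\geq k_\alpha k_\beta. \]
Lastly, $k_\alpha k_\beta\geq1$ by Theorem \ref{thm:extremal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\chi(\Is(C))=1$, Theorem \ref{thm:graded} gives
\[ \dim\Is(C)=1+2\dim\Is_1(C)+2\dim\Is_3(C)\geq1+4k_\alpha k_\beta\geq5.\qedhere \]
\end{proof}

\section{The top eigenspace of a longitudinal splice}\label{sec:extremal}

It remains to prove Theorem \ref{thm:extremal}. We use the following form of Kronheimer and Mrowka's excision theorem \cite[Theorem 7.7]{km-excision}. For $i=1,2$, let $R_i\subset Y_i$ be connected surfaces of the same positive genus, with $R_i$ meeting a multicurve $\lambda_i$ transversely in one point. Cut along these surfaces and glue the two pieces to each other, by a diffeomorphism $R_1\cong R_2$ matching the two points. Call the result $(Y,\lambda)$, and let $R\subset Y$ be either of the two homologous copies of the surface. Then the associated cobordism induces an isomorphism
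\[ I_*(Y_1|R_1)_{\lambda_1}\otimes I_*(Y_2|R_2)_{\lambda_2}\cong I_*(Y|R)_\lambda. \]
This isomorphism, like those derived from it below, respects the mod $2$ gradings up to an overall shift. We begin with a standard consequence.

\begin{lemma}\label{lem:sum}
Suppose that a torus $T\subset Y$ meets $\lambda$ transversely in one point, and meets a connected surface $R$ of positive genus transversely in one essential circle $c$. Then for any closed, connected, oriented $3$-manifold $Z$ and multicurve $\zeta\subset Z$,
\[ I_*(Y\#Z|R)_{\lambda\cup\zeta}\cong I_*(Y|R)_\lambda\otimes\Is(Z,\zeta). \]
\end{lemma}

\begin{proof}
Write $T^3=T\times S^1$, with $\lambda_T=\{\pt\}\times S^1$. Excision along $T\subset Y$ and $T\times\{\pt\}\subset Z\#T^3$ produces $Y\#Z$. By \eqref{eq:spectrum}, the operator of any torus is nilpotent on the $2$-eigenspace of $\mu(\pt)$, so we obtain an isomorphism
\[ I_*(Y|T)_\lambda\otimes\Is(Z,\zeta)\cong I_*(Y\#Z|T)_{\lambda\cup\zeta} \]
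between the full $2$-eigenspaces. In the excision cobordism, $R\sqcup(c\times S^1)$ is homologous to $R\subset Y\#Z$. Since $\mu(c\times S^1)$ is also nilpotent, the isomorphism matches the eigenspaces of $\mu(R)$ on the two sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Identify the splicing torus in $S$ with $\ell\times S^1$, so that $\ell\times\{1\}=\partial\Sigma_\alpha=\partial\Sigma_\beta$. Using this identification, form the closed manifolds
\[ \bar A=M_\alpha\cup(\Sigma_\beta\times S^1),\qquad \bar B=(\Sigma_\alpha\times S^1)\cup M_\beta. \]
Each contains a copy of $\Sigma$. Choose $p\in\ell$ and curves $c,d\subset\Sigma_\beta$ meeting transversely once, and let
\[ \lambda_A=(\{p\}\times S^1)\cup(d\times\{-1\})\subset\bar A,\qquad\lambda_B=\{p\}\times S^1\subset\bar B. \]

The manifolds $\bar A$ and $\bar B$ are closures of $N_\alpha$ and $N_\beta$, with auxiliary surfaces $\Sigma_\beta$ and $\Sigma_\alpha$. Sutured instanton homology is by definition the top eigenspace of a closure, for the bundle given by $\{p\}\times S^1$, and adding the curve $d$ does not change it \cite[\S7.4 and Proposition 7.8]{km-excision}. So \eqref{eq:top} gives
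\begin{equation}\label{eq:closures}
\dim I_*(\bar A|\Sigma)_{\lambda_A}=k_\alpha,\qquad \dim I_*(\bar B|\Sigma)_{\lambda_B}=k_\beta.
\end{equation}

Cut $\bar A$ and $\bar B$ along $\Sigma$ and glue the pieces to each other by the identity of $\Sigma$. Then $N_\alpha$ and $\Sigma_\alpha\times I$ reassemble into $M_\alpha$, while $N_\beta$ and $\Sigma_\beta\times I$ reassemble into $M_\beta$, and the result is $S$. The resulting multicurve meets $\Sigma$ once, so it is homologous to $m$ mod $2$. Apply excision to $\bar A\#T^3$ and $\bar B$ along $\Sigma$, and then apply Lemma \ref{lem:sum} to the torus $c\times S^1\subset\bar A$. This gives
\begin{align*}
\Is(S,m|\Sigma)&\cong I_*(\bar A\#T^3|\Sigma)_{\lambda_A\cup\lambda_T}\otimes I_*(\bar B|\Sigma)_{\lambda_B}\\
&\cong I_*(\bar A|\Sigma)_{\lambda_A}\otimes\Is(T^3,\lambda_T)\otimes I_*(\bar B|\Sigma)_{\lambda_B}.
\end{align*}
By (F2), the middle factor has one even and one odd generator. Hence, by \eqref{eq:closures}, the even and odd parts of $\Is(S,m|\Sigma)$ both have dimension $k_\alpha k_\beta$.

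Finally, we check that $k_\alpha\geq1$; the same argument applies to $k_\beta$. If $M_\alpha$ is irreducible, then $N_\alpha$ is taut, so $\SHI(N_\alpha)\neq0$ by \cite[Theorem 7.12]{km-excision}. In general, $M_\alpha=M_{\alpha'}\#Z$, where $Z$ is a homology sphere and $\alpha'$ is a knot of the same genus whose exterior is irreducible. We may compute $k_\alpha$ from a minimal genus Seifert surface that lies in $M_{\alpha'}$. Then $\bar A$ is the connected sum of $Z$ with the corresponding closure for $\alpha'$. Lemma \ref{lem:sum} and \eqref{eq:closures} give $k_\alpha=k_{\alpha'}\dim\Is(Z)$, which is positive because $\chi(\Is(Z))=1$.
\end{proof}

\end{document}
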